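\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
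\newcommand{\e}{\varepsilon}

\begin{document}
\title[Holmgren's theorem across reflecting hyperplanes]
{Support theorems without symmetry and\\ Holmgren's theorem across reflecting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite Coxeter group, and let $D$ be a singular $W$-invariant differential operator built from analytic functions and Dunkl operators with arbitrary complex multiplicities. We prove that Holmgren's uniqueness theorem holds for smooth solutions of $Df=0$ at all points, including the intersections of the singular hyperplanes. For the principal symbols considered by \'Olafsson and Pasquale, it follows that $\conv(\supp Df)=\conv(\supp f)$ for every test function $f$, with no symmetry assumption. We show that their support theorem, which puts no condition on the lower order terms, is false as stated, even for regular singularities. We also determine the multiplicities for which the support theorem holds for distributions. As an application we prove de Jeu's geometric Paley--Wiener conjecture for all finite Coxeter groups.
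\end{abstract}
\maketitle

\section*{Introduction}
\noindent
By the convolution theorem of Titchmarsh and Lions \cite[Theorem 4.3.3]{Ho}, every nonzero differential operator $D$ with constant coefficients satisfies
\begin{equation}\label{eq:LT}
\conv(\supp Du)=\conv(\supp u)
\end{equation}
for all compactly supported $u$. Identities of this kind enter the proofs of global solvability and of Paley--Wiener theorems. In harmonic analysis on root systems one needs them for operators which are singular on the reflecting hyperplanes, or \emph{walls}, of a finite Coxeter group $W$ with root system $\Delta$.

\'Olafsson and Pasquale \cite{OP} consider a $W$-invariant convex open set $X$ and a $W$-invariant operator $D$ with analytic coefficients and principal symbol
\begin{equation}\label{eq:OP}
p(\l)\,P(x,\l)\prod_{\a\in\Delta}\a(x)^{n(\a)} .
\end{equation}
Here $p\neq0$ is a homogeneous polynomial, and $P(x,\l)\ne0$ for $x\in X$ and real $\l\neq0$. Their Theorems 2.1 and 2.2 (in the numbering of the arXiv version) assert \eqref{eq:LT} for distributions and for smooth functions, provided $\conv(\supp u)$ is a compact $W$-invariant subset of $X$. Their proof rounds off the corners of this set, in order to apply Holmgren's theorem away from the walls. That step uses the identity $D(u*\psi)=(Du)*\psi$, which is not valid for variable coefficients. The statement itself needs to be changed.

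\begin{Ex}
The even operator $x\frac{d}{dx}+1$ on $\R$ annihilates $\delta_0$.
\end{Ex}

Smoothness does not help. For irreducible $W$, we show that the assertion for smooth functions holds for all operators with a given invariant $p$ if and only if $p$ is elliptic (Theorem \ref{thm:ell}). In general it fails even when the singularities are regular and no wall is characteristic (Theorem \ref{thm:fuchs}).

Our main result is that for the \emph{operators of Dunkl type} (Definition \ref{def:type}) more is true than was asserted in \cite{OP}. Holmgren's theorem holds on the walls themselves (Theorem \ref{thm:holm}), and \eqref{eq:LT} holds for \emph{all} test functions (Theorem \ref{thm:main}). No symmetry of the support is needed, the walls may be characteristic, the coefficients may be variable, and the multiplicities are arbitrary complex numbers. This covers the hypergeometric, Bessel, shift and Schr\"odinger operators of \cite[Section 3]{OP}. For distributions, on which Dunkl operators act by duality, we prove the equality of the invariant convex hulls, and show that it holds exactly when the multiplicity is regular (Theorem \ref{thm:distr}).

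The closest earlier results known to us are the following. Support theorems on symmetric spaces were proved by Helgason \cite{He} and by van den Ban and Schlichtkrull \cite{BS}. For Weyl groups and nonnegative multiplicities, the geometric Paley--Wiener theorems of Opdam \cite{Op95}, de Jeu \cite{dJ06} and Amri, Anker and Sifi \cite{AAS} give \eqref{eq:LT} for hypergeometric and Bessel operators acting on invariant functions. These transforms detect only invariant convex hulls, and they do not diagonalize operators with variable coefficients. The Holmgren theorem of Baouendi and Goulaouic \cite{BG} for Fuchsian operators concerns one singular hypersurface, which is also the initial surface.

We use no inversion formula, and so we can argue in the opposite direction. We obtain de Jeu's Paley--Wiener conjecture \cite[Conjecture 4.1]{dJ06} in full (Corollary \ref{cor:dJ}). It was known for balls and for integral multiplicities \cite{dJ06}, and in the crystallographic case \cite{AAS}.

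Section \ref{sec:setting} introduces the operators. Sections \ref{sec:main} and \ref{sec:distr} contain the support theorems for functions and for distributions. The counterexamples are in Section \ref{sec:counter}, and the applications are in Sections \ref{sec:special} and \ref{sec:PW}.

\section{Notation and setting}\label{sec:setting}

\subsection{Finite Coxeter groups and Dunkl operators}
Let $\fa=\R^n$. We identify $\fa$ with its dual and extend the inner product bilinearly to $\fa_\C$. Let $\Delta$ be a reduced root system, not necessarily spanning or crystallographic, with positive system $\Delta^+$. We write $\a(x)=\ip{\a}{x}$, $x_\a=2\a/|\a|^2$ and $r_\a x=x-\a(x)x_\a$. The group $W$ generated by the $r_\a$ acts on functions by $(wf)(x)=f(w^{-1}x)$. Put $\varpi=\prod_{\a\in\Delta^+}\a$. A point is \emph{regular} if it is not a zero of $\varpi$. Throughout, $X\subseteq\fa$ is nonempty, open and $W$-invariant, and $X'$ is its set of regular points. For $S\subseteq\fa$ we put $h_S(\l)=\sup_{x\in S}\ip{\l}{x}$ and $\conv_W S=\conv(WS)$.

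Given $W$-invariant functions $c,k:\Delta\to\C$, define
\[
T_v=T_v(c,k)=\partial_v+\sum_{\a\in\Delta^+}\frac{\a(v)}{\a(x)}\,(c_\a-k_\a r_\a),\qquad v\in\fa .
\]
For $c=k$ these are the commuting operators of Dunkl \cite{Du}. Changing $c$ amounts to conjugating by a product of powers of the $|\a|$, so the $T_v$ always commute. They satisfy $wT_vw^{-1}=T_{wv}$, and the formal transpose for Lebesgue measure is ${}^tT_v(c,k)=-T_v(-c,k)$. The Leibniz rule reads
\begin{equation}\label{eq:leib}
T_v(a\phi)=aT_v\phi+(\partial_va)\phi+\sum_{\a\in\Delta^+}k_\a\a(v)\,(\mathsf d_\a a)\,r_\a\phi ,
\end{equation}
where $\mathsf d_\a a=(a-r_\a a)/\a$. On an invariant convex set,
\begin{equation}\label{eq:dd}
\mathsf d_\a a(z)=\int_0^1(\partial_{x_\a}a)(z-t\a(z)x_\a)\,dt .
\end{equation}

\subsection{Differential operators of Dunkl type}
Let $\cH^m=\cH^m(X;c,k)$ be the space of finite sums of operators $aT^Iw$, where $a$ is real analytic on $X$, $I$ is a multi-index with $|I|\le m$, and $w\in W$. By \eqref{eq:leib}, $\cH^l\cH^m\subseteq\cH^{l+m}$. We say that $A\in\cH^m$ \emph{has the symbol} $\sigma(x,\l)=\sum_{|I|=m}a_I(x)\l^I$ if $A-\sum_{|I|=m}a_IT^I\in\cH^{m-1}$. In that case ${}^tA\in\cH^m(X;-c,k)$ has the symbol $(-1)^m\sigma$.

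Every $A\in\cH^m$ can be written uniquely as $\sum_wA_ww$ with differential operators $A_w$ on $X'$. Their coefficients become analytic on $X$ after multiplication by a power of $\varpi$. The operator $\Res A=\sum_wA_w$ is the unique differential operator on $X'$ which agrees with $A$ on invariant functions.

\begin{Def}\label{def:type}
A $W$-invariant differential operator $D$ of order $m$ on $X'$ is \emph{of Dunkl type on $X$} if $D=\Res A$ for some $c,k$ and some $A\in\cH^m(X;c,k)$.
\end{Def}

We apply the differential operator $D$ to arbitrary smooth functions $f$. Equations for $Df$ are understood at regular points only, and $\supp Df$ is the closure of the set of regular points where $Df\ne0$.

\begin{Ex}
For $c=k=0$ we get all invariant operators with analytic coefficients. If the only wall is $x_1=0$, then every noncommutative polynomial in
$\partial_1^2+2kx_1^{-1}\partial_1$, $x_1\partial_1,\partial_2,\dots,\partial_n$,
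with analytic coefficients even in $x_1$, is of Dunkl type.
\end{Ex}

\begin{Lemma}\label{lem:basic}
Let $D$ be of Dunkl type and of order $m$.
\begin{enumerate}
\item[(a)] One can choose $A$ so that it has a symbol and commutes with $W$. Then ${}^tD=\Res{}^tA$. The principal symbol $\sigma(D)$ is the symbol of $A$, and so extends analytically to $X\times\fa$.
\item[(b)] Let $x_1\in X$ have stabilizer $W_1$. After moving the origin to $x_1$, the operator $D$ is of Dunkl type for $W_1$ on a small ball $U$ about $x_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Replace each term $aT^Iw$ by $aT^I$, and then average the conjugates of $A$ under $W$. Neither step changes $\Res A$. As $A$ now commutes with $w$, so does $A_w$. Hence ${}^tA=\sum_w{}^tA_w\,w^{-1}$, and $\Res{}^tA={}^tD$.

(b) This is an elementary form of the restriction to a parabolic subgroup in \cite{BE}. The group $W_1$ is the Coxeter group of $\Delta_1=\{\a:\a(x_1)=0\}$. Let $T^1_v$ and $\cH_1^j$ be the corresponding objects on $U$, where $U$ is so small that $wU\cap U=\emptyset$ for $w\notin W_1$. Then
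\[
(T_vh)|_U=T_v^1(h|_U)+\sum_{\a\in\Delta^+\setminus\Delta_1}\frac{\a(v)}{\a}\big(c_\a h|_U-k_\a(r_\a h)|_U\big),
\]
and the coefficients in the sum are analytic on $U$. Using $wT_v=T_{wv}w$ and induction on the order, we get $(Af)|_U=\sum_{w\in W}B_w\big((wf)|_U\big)$ with $B_w\in\cH_1^m$. Every $W_1$-invariant function on $U$ extends to a $W$-invariant one on $WU$. Thus $D=\Res\sum_wB_w$ on $U$.
\end{proof}

Our support theorems use the following condition on a symbol $\sigma$:
\begin{equation}\tag{N}
\text{$\sigma$ has no zero in $X\times G$, for some dense open set $G\subseteq\fa$.}
\end{equation}
It holds for $\sigma=p(\l)P(x,\l)$ with $p$ and $P$ as in \eqref{eq:OP}. The remaining factor in \eqref{eq:OP} appears when the denominators of $D$ are cleared.

\subsection{Boundary values and exponential type}
Let $\l$ lie in an open chamber $\fa^+$, and let $h$ be holomorphic on $\fa+i\fa^+$. Suppose that $|h(x+i\eta\l)|\le M\eta^{-N}$ for $|x|<2$ and $0<\eta\le1$. Then $h(\cdot+i\eta\l)$ has a distributional limit $\bv h$ on $|x|<2$ as $\eta\downarrow0$, given by
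\begin{equation}\label{eq:bv}
\ip{\bv h}{g}=\int h(x+i\l)\sum_{j\le N}\frac{(i\partial_\l)^jg}{j!}\,dx+\int_0^1\!\!\int h(x+i\eta\l)\,\frac{\eta^N(i\partial_\l)^{N+1}g}{N!}\,dx\,d\eta .
\end{equation}
See \cite[Theorem 3.1.15]{Ho} and its proof. Taking boundary values commutes with differential operators with analytic coefficients.

We write $\type H=\limsup_{R\to+\infty}R^{-1}\log|H(R)|$. It is classical that
\begin{equation}\label{eq:type}
\type\ip{\nu}{e^{R\,\cdot}}=\sup(\supp\nu),\qquad \nu\in\cE'(\R).
\end{equation}
We also need the following quantitative statement.

\begin{Lemma}\label{lem:PL}
Let $H$ be holomorphic near the half-plane $\re R\ge1$, with $|H(R)|\le M|R|^N$ there. If $t>0$ and $H(R)=O(e^{-tR})$ as $R\to+\infty$, then $|H(R)|\le Me^{t}R^Ne^{-tR}$ for all $R\ge1$.
\end{Lemma}

\begin{proof}
The function $R^{-N}e^{tR}H(R)$ has exponential type. It is bounded on $[1,\infty[$, and it is at most $Me^t$ on $\re R=1$. Apply the Phragm\'en--Lindel\"of theorem to the two quadrants and then to the half-plane.
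\end{proof}

\section{The support theorem}\label{sec:main}

\begin{Thm}[The support theorem without symmetry]\label{thm:main}
Let $D$ be of Dunkl type on $X$, and let $\sigma(D)$ satisfy {\rm(N)}. Then
\[
\conv(\supp Df)=\conv(\supp f)\qquad\text{for every } f\in C_c^\infty(X).
\]
\end{Thm}

This follows from a local theorem, in which $x_0$ may lie on any number of walls.

\begin{Thm}[Holmgren's theorem across the walls]\label{thm:holm}
Let $D$ be of Dunkl type on $X$. Let $\Omega\subseteq X$ be open, let $\varphi\in C^1(\Omega)$ be real, and let $x_0\in\Omega$ satisfy $d\varphi(x_0)\neq0$ and $\sigma(D)(x_0,d\varphi(x_0))\ne0$. Then $x_0$ has a neighborhood $\Omega_0$ such that every $f\in C^\infty(\Omega)$ with $Df=0$ and with $f=0$ on $\{\varphi>\varphi(x_0)\}$ vanishes on $\Omega_0$.
\end{Thm}

\begin{proof}[Proof that Theorem \ref{thm:holm} implies Theorem \ref{thm:main}]
Let $f\ne0$ and $\l\in G\setminus\{0\}$, and let $x_0$ maximize $\ip{\l}{\cdot}$ on $\supp f$. Then $x_0\in\supp Df$, since otherwise Theorem \ref{thm:holm} would apply on $X\setminus\supp Df$. So the compact sets $\supp Df\subseteq\supp f$ have the same support function on a dense set, and hence everywhere.
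\end{proof}

The plan for Theorem \ref{thm:holm} is to test $f$ against joint eigenfunctions of the $T_v$. The Dunkl kernel is unsuitable, because its growth is $W$-invariant. We use instead an eigenfunction on the tube over a chamber whose boundary value grows like the single exponential $e^{R\ip{\l}{x}}$ on both sides of every wall (Lemma \ref{lem:jost}). On the module which it generates, ${}^tD$ can be inverted up to an exponentially small error (Lemma \ref{lem:wkb}). Lemma \ref{lem:PL} then allows us to localize at a regular point.

The first order system in the next proof is the Knizhnik--Zamolodchikov system, see \cite{Op93}. It is used in \cite{RdJ,La} to study the Dunkl kernel. We solve it by Levinson's method.

\begin{Lemma}\label{lem:jost}
Let $\l$ be regular, with chamber $\fa^+$ and corresponding positive system $\Delta^+$. Let $\gamma$ be a branch of $\prod_{\a\in\Delta^+}\a(z)^{-c_\a}$ on $\cT=\fa+i\fa^+$. For $\re R>\frac12$ there is a holomorphic function $\Psi_R$ on $W\cT$ with $T_v\Psi_R=R\ip{\l}{v}\Psi_R$ for all $v$, such that
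\[
(w\Psi_R)(z)=e^{R\ip{\l}{z}}\gamma(z)F_w(R,z),\qquad z\in\cT,\ w\in W,
\]
where the $F_w$ are holomorphic in $(R,z)$ and satisfy:
\begin{enumerate}
\item[(a)] $|F_w(R,x+i\eta\l)|\le C\eta^{-N}$ for $\re R>\frac12$, $|x|<2$ and $0<\eta\le1$;
\item[(b)] $F_1(R,x+i\eta\l)\to1$ as $R\to+\infty$, for each such $x$ and $\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The case $\Delta=\emptyset$ is trivial. The set $W\cT$ is a disjoint union of copies of $\cT$. So we may assume $c=0$, after conjugating by the invariant extension of $\gamma$, and $\Psi_R$ may be prescribed through $F=(F_w)_{w\in W}$. The eigenvalue equations become
\[
\nabla_vF:=\partial_vF+R\Lambda_vF-\Gamma_vF=0,
\]
where
\[
\Lambda_v=\diag\ip{\l-w\l}{v},\qquad(\Gamma_vF)_w=\sum_{\a\in\Delta^+}k_\a\frac{\a(v)}{\a(z)}F_{r_\a w}.
\]
The $\nabla_v$ commute. Indeed, $\partial_u\Gamma_v$ and $[\Lambda_u,\Gamma_v]$ are symmetric in $u$ and $v$, and $[\Gamma_u,\Gamma_v]=0$ is the identity of \cite{Du} which underlies the commutativity of the $T_v$.

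Write $\Lambda=\Lambda_\l$ and $\Gamma=\Gamma_\l$. The entry of $\Lambda$ at $w=1$ is $0$, and its other diagonal entries are at least some $\mu>0$. The diagonal of $\Gamma$ vanishes. Put
\[
\rho(z)=\min_{\a\in\Delta^+}\frac{-\re\a(z)}{\a(\l)},\qquad b=\sum_{\a\in\Delta^+}|k_\a| .
\]
Then $\rho(z-t\l)=\rho(z)+t$, and $\|\Gamma(z)\|\le b/\rho(z)$ in the maximum norm when $\rho(z)>0$. For holomorphic $F$ on the convex set $\{\rho>M\}$, with $M\ge1$, define
\[
\|F\|=\sup\max\Big(|F_1|,\ \rho^{1/2}\max_{w\ne1}|F_w|\Big),\qquad
\cK F(z)=\int_0^\infty e^{-tR\Lambda}(\Gamma F)(z-t\l)\,dt .
\]
Then
\[
|(\cK F)_1|\le2b\rho^{-1/2}\|F\|,\qquad |(\cK F)_w|\le\frac{b\,\|F\|}{\mu\rho\re R}\quad(w\ne1).
\]
For large $M$ we therefore have $\|\cK\|\le\frac12$ whenever $\re R>\frac12$. Let $e_1$ be the basis vector at $w=1$. The solution of $F=e_1+\cK F$ is holomorphic in $(R,z)$ and satisfies $\nabla_\l F=0$. Inserting the second estimate into the integral for $F_1$ gives
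\begin{equation}\label{eq:asym}
|F-e_1|\le C/(\rho\re R).
\end{equation}
Fix $R$ and $v$, and put $H=\nabla_vF$. By \eqref{eq:asym}, Cauchy's estimates and $\Lambda_ve_1=0$, we have $H=O(1/\rho)$ on $\{\rho>M+1\}$. Since $\nabla_\l H=0$, variation of constants gives $H=\cK H$ there. Hence $H=0$. The connection is flat and holomorphic on the convex set $\cT$, so $F$ extends from $\cT\cap\{\rho>M+1\}$ to a solution on $\cT$, holomorphic in $R$.

Choose $t_0>0$ with $\rho(x-t_0\l)>M+1$ for $|x|<2$. For $z=x+i\eta\l$ and $-t_0\le t\le0$,
\begin{equation}\label{eq:duh}
F(z+t\l)=e^{-(t+t_0)R\Lambda}F(z-t_0\l)+\int_{-t_0}^te^{-(t-s)R\Lambda}(\Gamma F)(z+s\l)\,ds .
\end{equation}
The exponentials have norm at most $1$, and
\[
\int_{-t_0}^0\|\Gamma(z+s\l)\|\,ds\le\sum_{\a\in\Delta^+}\int_{-t_0}^0\frac{|k_\a|\,ds}{|s+\a(x)/\a(\l)+i\eta|}\le C+2b\log\frac1\eta .
\]
Gronwall's inequality gives (a), uniformly along the segment. Now let $R\to+\infty$ in \eqref{eq:duh}. By \eqref{eq:asym} and dominated convergence, $F_w(z+t\l)\to0$ for $w\ne1$. Only these components occur in $(\Gamma F)_1$, so (b) follows.
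\end{proof}

Let $K\subset X$ be compact, convex and $W$-invariant, and let $K_s$ be its open $s$-neighborhood in $\fa_\C$. For a vector $\ba=(a_w)_{w\in W}$ of holomorphic functions put $\|\ba\|_s=\max_w\sup_{K_s}|a_w|$. Let $\l\in\fa$ and $\kappa\in\{0,1\}$. Suppose that $\Psi$ is holomorphic on an invariant open subset of $\fa_\C$ and satisfies
\begin{equation}\label{eq:eig}
T_v\Psi=R\ip{\l-\kappa z}{v}\Psi,\qquad v\in\fa .
\end{equation}
We then write $[\ba]=\sum_wa_w\,(w\Psi)$. The next proof uses the truncated Neumann series familiar from analytic microlocal analysis, cf.\ \cite[Section 8.6]{Ho}.

\begin{Lemma}\label{lem:wkb}
Let $B\in\cH^m$ have a symbol $\sigma$ with $\sigma(x,w\l-\kappa x)\ne0$ for all $x\in K$ and $w\in W$. There are $s,\e,C,R_0>0$ with the following property. For every $R\ge R_0$ and every vector $\ba$ of polynomials there are holomorphic $\bb,\be$ on $K_s$ such that
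\[
B[\bb]=[\ba]-[\be],\qquad\|\bb\|_s\le C\|\ba\|_{2s},\qquad\|\be\|_s\le Ce^{-\e R}\|\ba\|_{2s}.
\]
\end{Lemma}

\begin{proof}
We have $T_v(w\Psi)=R\ip{w\l-\kappa z}{v}\,w\Psi$. By \eqref{eq:leib}, $T_v[\ba]=[(R\ell_v+N_v)\ba]$, where
\[
\ell_v=\diag\ip{w\l-\kappa z}{v},\qquad(N_v\ba)_w=\partial_va_w+\sum_{\a\in\Delta^+}k_\a\a(v)\,\mathsf d_\a a_{r_\a w}.
\]
By \eqref{eq:dd} and Cauchy's estimates, $\|N_v\ba\|_{t-d}\le Cd^{-1}\|\ba\|_t$. For $w'\in W$ we have $w'[\ba]=[w'\ba]$, where $(w'\ba)_{w'w}=w'a_w$. This action is isometric.

Let $\Sigma=\diag\sigma(z,w\l-\kappa z)$. Choose $s\le1$ such that $\Sigma^{-1}$ and the coefficients of $B$ are bounded and holomorphic on $K_{2s}$. Then
\[
B[\bb]=R^m\Big[\Big(\Sigma+\sum_{j=1}^mR^{-j}Q_j\Big)\bb\Big],
\]
where $Q_j$ does not depend on $R$ and is a sum of products of bounded multiplications, group elements and at most $j$ factors $N_v$. Hence $Q=-\sum_jR^{-j}Q_j\Sigma^{-1}$ satisfies
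\[
\|Q\ba\|_{t-d}\le C\sum_{j=1}^m(Rd)^{-j}\|\ba\|_t,\qquad s\le t-d<t\le2s .
\]
Take $d=L/R$, with $L$ so large that the factor on the right is at most $e^{-1}$, and put $J=\lfloor sR/L\rfloor$. Then $\|Q^j\ba\|_s\le e^{-j}\|\ba\|_{2s}$ for $j\le J$. The lemma holds with $\bb=R^{-m}\Sigma^{-1}\sum_{j<J}Q^j\ba$, $\be=Q^J\ba$ and $\e=s/L$.
\end{proof}

\begin{Prop}\label{prop:ball}
Let $D$ be of Dunkl type on $X$, and let $f$ be a smooth solution of $Df=0$ near $x_1\in X$. Let $y\in\fa$ be regular, with $\sigma(D)(x_1,y-x_1)\ne0$. If $|x-y|\ge|x_1-y|$ for all $x\in\supp f$ near $x_1$, then $x_1\notin\supp f$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:basic}(b) we may replace $W$ by the stabilizer of $x_1$ and assume $x_1=0$. Then $\l=y/2$ is regular for this group. Put $\psi(z)=\ip{\l}{z}-\frac12\ip{z}{z}$. The hypothesis says that $\psi(x)\le-|x|^2/4$ on $\supp f$ near $0$.

By invariance, $\sigma(D)(0,w\l)\ne0$ for all $w$. Choose a closed ball $K$ about $0$, of radius at most $1$, such that the hypotheses on $f$ hold near $K$ and $\sigma(D)(x,w\l-x)\ne0$ on $K$. Let $g=\theta f$, where $\theta\in C_c^\infty(\operatorname{int}K)$ equals $1$ near $0$. Let $q$ be a power of $\varpi$ such that $qD$ has analytic coefficients. Then $qDg$ is smooth, and for some $\e_1>0$
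\begin{equation}\label{eq:psi}
\psi\le0\ \text{ on }\supp g,\qquad\psi\le-\e_1\ \text{ on }\supp qDg .
\end{equation}

Apply Lemma \ref{lem:jost} with the parameters $(-c,k)$. The function $\Psi=e^{-R\ip{z}{z}/2}\Psi_R$ satisfies \eqref{eq:eig} with $\kappa=1$, and $w\Psi=e^{R\psi}\gamma F_w$ on $\cT$. By \eqref{eq:bv}, the distributions $\bv(\gamma F_w)$ and $\bv(\gamma F_w/q)$ are holomorphic in $R$ and are bounded, uniformly in $R$, by a fixed $C^N$-norm. For $a\in C^\infty(\fa)$ define
\[
I_R(a)=\sum_{w\in W}\big\langle\bv(\gamma F_w),\ e^{R\psi}(wa)\,g\big\rangle .
\]
This is holomorphic in $R$, and \eqref{eq:psi} gives
\begin{equation}\label{eq:apriori}
|I_R(a)|\le C|R|^N\|a\|_{C^N(K)},\qquad\re R\ge1 .
\end{equation}

\emph{Step 1: polynomials.} Let $a$ be a polynomial and $\ba=(wa)_{w\in W}$. This vector is fixed by $W$, and $I_R(a)=\ip{\bv[\ba]}{g}$. Take $A$ as in Lemma \ref{lem:basic}(a) and apply Lemma \ref{lem:wkb} to $B={}^tA$. Since $B$ commutes with $W$, we may average $\bb$ and $\be$ over $W$. Then $[\bb]$ is invariant, so that
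\[
{}^t(qD)\big([\bb]/q\big)={}^tD[\bb]=B[\bb]=[\ba]-[\be]\qquad\text{on }\cT\cap K_s .
\]
Taking boundary values, we obtain
\[
I_R(a)=\sum_w\big\langle\bv(\gamma F_w/q),\,e^{R\psi}b_w\,qDg\big\rangle+\sum_w\big\langle\bv(\gamma F_w),\,e^{R\psi}e_w\,g\big\rangle .
\]
By \eqref{eq:psi} and Lemma \ref{lem:wkb}, this is $O(R^Ne^{-\e_1R})+O(R^Ne^{-\e R})$. Hence $I_R(a)=O(e^{-2\delta R})$ as $R\to+\infty$, with $\delta>0$ independent of $a$.

\emph{Step 2: smooth functions.} Step 1, \eqref{eq:apriori} and Lemma \ref{lem:PL} yield
\begin{equation}\label{eq:unif}
|I_R(a)|\le C'R^Ne^{-2\delta R}\|a\|_{C^N(K)},\qquad R\ge1,
\end{equation}
with $C'$ independent of the polynomial $a$. By density, \eqref{eq:unif} holds for all smooth $a$. In particular $a$ may now depend on $R$.

\emph{Step 3: localization.} Suppose $0\in\supp f$. Then the open set $\{g\ne0,\ \psi>-\delta\}$ is nonempty. Choose a point in it which lies neither on a hyperplane $(w\l-w'\l)^\perp$, $w\ne w'$, nor on a $W$-translate of the boundary of $\{g\ne0\}$. This is possible because these finitely many sets are nowhere dense. Among the points of its orbit at which $g\ne0$, let $x_2$ maximize $\psi$. Then $x_2$ is regular and $\psi(x_2)>-\delta$. For each $w\ne1$, either $g$ vanishes near $wx_2$ or $\psi(wx_2)<\psi(x_2)$.

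Near $x_2$, the distribution $\bv\gamma$ is a smooth function without zeros. Take a test function $\vartheta$, supported in a sufficiently small neighborhood of $x_2$, with $\ip{\bv\gamma}{\vartheta g}\ne0$. Put $a_R=e^{-R\psi}\vartheta$. In $I_R(a_R)$, the term with $w\neq1$ has the test function $e^{R(\psi-w\psi)}(w\vartheta)g$, which is zero or exponentially small in $C^N$. By Lemma \ref{lem:jost} and dominated convergence in \eqref{eq:bv}, the term with $w=1$ tends to $\ip{\bv\gamma}{\vartheta g}\ne0$. But \eqref{eq:unif} gives $I_R(a_R)=O(R^{2N}e^{-\delta R})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holm}]
Let $\nu=d\varphi(x_0)/|d\varphi(x_0)|$ and $0<\delta<\frac13$. Choose $r\le1$ so small that the closed ball of radius $3r$ about $x_0$ lies in $\Omega$, and that in this ball $\varphi(x)\le\varphi(x_0)$ implies $\ip{x-x_0}{\nu}\le\delta r$. Put $y_0=x_0+r\nu$, choose a regular $y$ with $|y-y_0|<\delta r$, and let $\Omega_0=\{|x-x_0|<\delta r\}$.

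Suppose that $\supp f$ meets $\Omega_0$. Then $\supp f$ has a point $x_1$ nearest to $y$, and $|x_1-y_0|\le(1+3\delta)r$. Hence
\[
|x_1-x_0|^2=|x_1-y_0|^2-r^2+2r\ip{x_1-x_0}{\nu}\le11\delta r^2 .
\]
So $(x_1,(y-x_1)/r)$ is within $O(\sqrt\delta)$ of $(x_0,\nu)$. If $\delta$ was chosen small enough, independently of $f$, then $\sigma(D)(x_1,y-x_1)\ne0$. This contradicts Proposition \ref{prop:ball}.
\end{proof}

\begin{Cor}\label{cor:factor}
Let $D$ be as in Theorem \ref{thm:main}. The conclusion of that theorem also holds for ${}^tD$, for $aD$ if $a$ is smooth and without zeros on $X'$, and for every $D_2$ such that $D=D_1D_2$ with differential operators $D_1,D_2$ on $X'$. All these operators are injective on $C_c^\infty(X)$.
\end{Cor}

\begin{proof}
The operator ${}^tD$ is of Dunkl type by Lemma \ref{lem:basic}(a). Moreover $\supp aDf=\supp Df$ and $\supp Df\subseteq\supp D_2f\subseteq\supp f$.
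\end{proof}

\section{The support theorem for distributions}\label{sec:distr}
\noindent
In this section $c=k$ and $X$ is convex. Each $A\in\cH^m$ then acts continuously on $C^\infty(X)$. We define $A'$ on $\cE'(X)$ by $\ip{A'u}{\phi}=\ip{u}{A\phi}$, so that $\supp A'u\subseteq W\supp u$. If $A$ commutes with $W$ and $u$ is invariant, then $A'u$ is invariant and equals ${}^t(\Res A)u$ on $X'$.

The multiplicity $k$ is \emph{regular} if the constants are the only polynomials annihilated by all $T_v$. The regular multiplicities are determined in \cite{DJO}. They include all $k$ with $\re k\ge0$.

\begin{Thm}\label{thm:distr}
Let $k$ be regular, and let $A\in\cH^m$ have a symbol satisfying {\rm(N)}. Then
\[
\conv_W(\supp A'u)=\conv_W(\supp u)\qquad\text{for every }u\in\cE'(X).
\]
If $k$ is not regular, then $p(T)'u=0$ for some invariant homogeneous polynomial $p\ne0$ and some invariant $u\in\cE'(X)\setminus\{0\}$.
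\end{Thm}

For regular $k$, the Dunkl kernel $E$ is an entire function on $\fa_\C\times\fa_\C$ with $T_vE(\zeta,\cdot)=\ip{\zeta}{v}E(\zeta,\cdot)$ and $E(\zeta,0)=1$. It satisfies $E(\zeta,z)=E(z,\zeta)=E(w\zeta,wz)$ and $E(t\zeta,z)=E(\zeta,tz)$. See \cite{Op93}, \cite{dJ93} and \cite[Section 2]{dJ06}. As in \cite{dJ93}, consider $Y_w(t)=E(t\zeta,wz)$. These functions solve
\begin{equation}\label{eq:ode}
Y_w'=\ip{\zeta}{wz}Y_w-\frac1t\sum_{\a\in\Delta^+}k_\a(Y_w-Y_{r_\a w}).
\end{equation}
Thus $|Y|'\le(\max_w\re\ip{\zeta}{wz}+N/t)|Y|$ in the Euclidean norm, for some $N$. At $t=(1+|\zeta||z|)^{-1}$ the vector $Y$ is uniformly bounded. We integrate from there to $t=1$, and then apply Cauchy's estimates with radius $(1+|\zeta|)^{-1}$. For $x$ in a bounded subset of $\fa$ this gives
\begin{equation}\label{eq:E}
|\partial_x^IE(\zeta,x)|\le C_I(1+|\zeta|)^{N+|I|}\exp h_{Wx}(\re\zeta).
\end{equation}

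The next proposition replaces an inversion formula. For $k\ge0$, the second step of its proof also follows from a result of Gallardo and Rejeb \cite{GR}.

\begin{Prop}\label{prop:detect}
Let $k$ be regular, $u\in\cE'(\fa)$, $\l\in\fa$ regular, and $t\in\R$. Suppose that
\[
\type\ip{u}{aE(Rw\l,\cdot)}\le t
\]
for every polynomial $a$ and every $w\in W$. Then $h_{Wx}(\l)\le t$ for all $x\in\supp u$.
\end{Prop}

\begin{proof}
Put $\tau_x(\l)=\max_w\type E(Rw\l,x)$.

\emph{Step 1: $\tau_x(\l)\le t$ for $x\in\supp u$.} Fix $w$. By \eqref{eq:E} and the Paley--Wiener--Schwartz theorem, there are $\nu_x,\nu^a\in\cE'(\R)$ with
\[
\ip{\nu_x}{e^{R\,\cdot}}=E(Rw\l,x),\qquad\ip{\nu^a}{e^{R\,\cdot}}=\ip{u}{aE(Rw\l,\cdot)} .
\]
Let $\chi\in C_c^\infty(]t,\infty[)$, and write $\chi(s)=\int\check\chi(\xi)e^{is\xi}\,d\xi$. The integral
\[
\phi(x):=\ip{\nu_x}{\chi}=\int\check\chi(\xi)E(i\xi w\l,x)\,d\xi
\]
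converges in $C^\infty(\fa)$ by \eqref{eq:E}. By \eqref{eq:type}, $\ip{u}{a\phi}=\ip{\nu^a}{\chi}=0$ for all polynomials $a$. So $\phi u=0$, and $\phi$ vanishes on $\supp u$. Thus $\supp\nu_x\subseteq\,]-\infty,t]$ for $x\in\supp u$, as claimed. For $k=0$ this already proves the proposition.

\emph{Step 2: $\tau_x(\l)\ge h_{Wx}(\l)$ for all $x\in\fa$ and all regular $\l$.} By \eqref{eq:E}, we have $E(\zeta,x)=\ip{\mu_x}{e^{\ip{\zeta}{\cdot}}}$ for some nonzero $\mu_x\in\cE'(\fa)$. Let $S=\conv_W(\supp\mu_x)$. Clearly $\tau_x(\l)\le h_S(\l)$. The eigenvalue equations in $\zeta$ express each derivative $\partial_\zeta^IE(Rw\l,x)$ as a linear combination of the $E(Rw'\l,x)$, with coefficients bounded for $R\ge1$. So these derivatives have type at most $\tau_x(\l)$. The case $k=0$ of the proposition, applied to $\mu_x$, now gives $h_S(\l)=\tau_x(\l)$.

Perron's theorem \cite[Chapter IV]{Co} states that if $Y\not\equiv0$ solves $Y'=(\Lambda+o(1))Y$ with a constant matrix $\Lambda$, then $t^{-1}\log|Y(t)|$ tends to the real part of an eigenvalue of $\Lambda$. Applied to \eqref{eq:ode}, it shows that $h_S(\l)$ is one of the numbers $\ip{\l}{wx}$. The finitely many closed sets $\{h_S=\ip{\cdot}{wx}\}$ therefore cover $\fa$, and one of them has an interior point. For this $w$, convexity gives $h_S\ge\ip{\cdot}{wx}$ everywhere, that is, $wx\in S$. Hence $Wx\subseteq S$.
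\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distr}]
Let $k$ be regular. Put $K=\conv_W(\supp u)$ and $K^0=\conv_W(\supp A'u)\subseteq K$. Suppose $K^0\ne K$. Then there is a regular $\l$ with $W\l\subset G$ and $h_{K^0}(\l)<h_K(\l)$. Apply Lemma \ref{lem:wkb} with $B=A$, $\kappa=0$ and $\Psi=E(R\l,\cdot)$, so that $w\Psi=E(Rw\l,\cdot)$. For every vector $\ba$ of polynomials,
\[
\ip{u}{[\ba]}=\ip{A'u}{[\bb]}+\ip{u}{[\be]} .
\]
By \eqref{eq:E}, the right side has type at most $\max(h_{K^0}(\l),h_K(\l)-\e)$. This number is less than $h_K(\l)$ and does not depend on $\ba$. That contradicts Proposition \ref{prop:detect}.

Now suppose that $k$ is not regular. Since $X$ contains a point fixed by $W$, we may assume $0\in X$. Some homogeneous polynomial of degree $d\ge1$ is annihilated by all $T_v$. The bilinear form $(p_1,p_2)\mapsto p_1(T)p_2$ on homogeneous polynomials of degree $d$ is then degenerate. So some $p_1\ne0$ lies in its left kernel. By homogeneity $(p_1(T)\phi)(0)=0$ for all polynomials $\phi$, and by density for all smooth $\phi$. Take $p=\prod_wwp_1$ and $u=\delta_0$.
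\end{proof}

\section{The role of the lower order terms}\label{sec:counter}
\noindent
We first determine what can be concluded from the principal symbol alone.

\begin{Thm}\label{thm:ell}
Let $X$ be convex, and let $p$ be a nonzero homogeneous polynomial of degree $m$.
\begin{enumerate}
\item[(a)] Suppose that $p$ has no zero in $\fa\setminus\{0\}$. Then \eqref{eq:LT} holds for every $D$ with analytic coefficients and symbol \eqref{eq:OP}, and every $f\in C_c^\infty(X)$ for which $\conv(\supp f)$ is $W$-invariant.
\item[(b)] Suppose that $W\neq\{1\}$ acts irreducibly on $\fa$, and that $p$ is invariant and has a zero in $\fa\setminus\{0\}$. Then some invariant operator with polynomial coefficients and principal symbol $\varpi(x)^{4m}p(\l)$ annihilates a nonzero invariant $f\in C_c^\infty(X)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Let $x_0$ be an extreme point of $K=\conv(\supp f)$. Then $x_0\in\supp f$, and it suffices to show that $x_0\in\supp Df$. If not, $Df=0$ on a ball $U$ about $x_0$ which meets only the walls through $x_0$. By ellipticity, $f$ is analytic on each component of $U\cap X'$. So one of these components lies in $\supp f$. The stabilizer of $x_0$ permutes the components transitively and preserves $K$. Hence $U\subseteq K$, which is impossible.

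(b) Let $p(\xi)=0$ with $\xi\in\fa\setminus\{0\}$, and put $h=h_{W\xi}$. The orbit $W\xi$ spans $\fa$ and has sum zero, so $h(x)>0$ for $x\ne0$. Also $0\in X$. On each chamber, $h=\ip{w\xi}{\cdot}$ for some $w$. Take $g\in C_c^\infty(\R)$ with small support and $g(0)=1$. Then $g\circ h$ is invariant, has compact support in $X$, and is annihilated by $p(\partial)$ on each chamber. Define
\[
f=e^{-1/\varpi^2}\,(g\circ h),\qquad D=\varpi^{4m}e^{-1/\varpi^2}\circ p(\partial)\circ e^{1/\varpi^2}.
\]
All derivatives of $f$ tend to $0$ at the walls, so $f$ is smooth and $Df=0$. The conjugation replaces $\partial_j$ by $\partial_j-2\varpi^{-3}\partial_j\varpi$. Thus $D$ has polynomial coefficients and the stated symbol.
\end{proof}

The operator in (b) has irregular singularities. It is natural to hope that it would suffice to limit the coefficients of order $m-j$ to $j$ linear factors in the denominator. This is not so. On $\R^3$ let $\Delta=\{\pm e_1\pm e_2\}$, put $\Box_j=\partial_j^2-\partial_3^2$, and define
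\[
D_0=\partial_1\partial_2\Box_1\Box_2+\frac32\Big(\frac{\partial_2-\partial_1}{x_1-x_2}+\frac{\partial_1+\partial_2}{x_1+x_2}\Big)\Box_1\Box_2+\frac{\partial_1\partial_2(\Box_2-\Box_1)}{(x_1-x_2)(x_1+x_2)},
\]
with all coefficients written to the left of the derivatives. This operator is $W$-invariant. Its principal symbol has constant coefficients and does not vanish at any root.

\begin{Thm}\label{thm:fuchs}
There is an invariant $f\in C_c^\infty(\R^3)$ with $0\in\supp f$ and $\supp D_0f\subseteq\{x_3\ge1\}$.
\end{Thm}

\begin{proof}
The function $u(s)=\exp(-\sqrt{1+s^2})$ satisfies $s(1+s^2)u''=s^3u+u'$. Differentiating and dividing by $s$ gives
\[
(1+s^2)(u'''-u')+3s(u''-u)+u'=0 .
\]
Hence, for $\re\eta\ge1$, the function $\Phi_\eta(x)=e^{\eta x_3}u(\eta x_1)u(\eta x_2)$ is annihilated by
\[
L_j=(x_j^2+\eta^{-2})\partial_j\Box_j+3x_j\Box_j+\partial_j,\qquad j=1,2 .
\]
The parameter $\eta$ cancels in the combination
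\[
\partial_2\Box_2L_1-\partial_1\Box_1L_2=(x_1^2-x_2^2)D_0 .
\]
So $D_0\Phi_\eta=0$ for all these $\eta$.

For real $t$, the number $1+\eta^2t^2$ avoids $]-\infty,0]$, and $|1\pm i\eta t|\ge\re\eta/|\eta|$. Moreover $\re\sqrt{1+\eta^2t^2}\ge|t|\re\eta$, because $2(\re\sqrt z)^2=|z|+\re z$. Thus, on each vertical line, every $x$-derivative of $\Phi_\eta$ is polynomially bounded in $\eta$, locally uniformly in $x$. We also have $|\Phi_\eta(x)|\le e^{(x_3-|x_1|-|x_2|)\re\eta}$. Consequently
\[
f_0(x)=\int_{\re\eta=\tau}e^{-\sqrt\eta}\,\Phi_\eta(x)\,d\eta
\]
is a smooth invariant solution of $D_0f_0=0$, and it does not depend on $\tau\ge1$. Letting $\tau\to\infty$ shows that $f_0$ is supported in the cone $x_3\ge|x_1|+|x_2|$. By the standard inverse Laplace transform of $e^{-\sqrt\eta}$, the function $f_0(0,0,x_3)$ is a nonzero multiple of $x_3^{-3/2}e^{-1/(4x_3)}$ for $x_3>0$. Take $f=\theta(x_3)f_0$, where $\theta$ is smooth, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$.
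\end{proof}

The operator $(x_1^2-x_2^2)^2D_0$ satisfies all the hypotheses of \cite{OP}. So some structural condition beyond the order of the poles is needed. We do not claim that being of Dunkl type is necessary for \eqref{eq:LT}.

\section{Applications to special differential operators}\label{sec:special}

\subsection{Bessel and hypergeometric operators}
Let $p\ne0$ be an invariant polynomial with top degree part $p_m$. The Bessel operator $\Res p(T(k,k))$ is of Dunkl type on $\fa$, with symbol $p_m(\l)$.

Let $\Sigma$ be a crystallographic, possibly nonreduced, root system with a complex multiplicity function $l$. The hypergeometric operators are obtained in the same way from the Cherednik operators \cite{Op95}, which up to additive constants are
\[
\partial_v+\sum_{\beta\in\Sigma^+}l_\beta\frac{\beta(v)}{1-e^{-\beta}}(1-r_\beta).
\]
The function $(1-e^{-t})^{-1}-t^{-1}$ is analytic on $\R$. So this operator lies in $T_v(k,k)+\cH^0$, where $k_\a$ is the sum of the $l_\beta$ over the $\beta\in\Sigma^+$ proportional to $\a$. Hence the hypergeometric operators are also of Dunkl type on $\fa$, with symbol $p_m(\l)$.

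\subsection{Shift operators}
A nonzero shift operator, followed by a nonzero shift operator with the opposite shift, is a nonzero hypergeometric operator \cite[Part I, Chapter 3]{HS}. The same holds in the Bessel case. So Corollary \ref{cor:factor} applies.

\subsection{Hamiltonian systems}
Let $L_\fa$ be the Euclidean Laplacian. Then
\[
\Res\sum_jT_{e_j}(0,k)^2=L_\fa-\sum_{\a\in\Delta^+}k_\a(k_\a-1)|\a|^2\a^{-2}.
\]
Since $k$ may be complex, $L_\fa-\sum_{\a\in\Delta^+} g_\a V(\a(x))$ is of Dunkl type for all invariant couplings $g_\a\in\C$, provided $V(t)-t^{-2}$ is even and analytic on $\R$. This includes $V(t)=t^{-2}$, $\sinh^{-2}t$ and $t^{-2}+\omega^2t^2$.

Theorem \ref{thm:main} and Corollary \ref{cor:factor} now give the following result. It proves the support identities for functions stated in \cite[Section 3]{OP}, and it removes their hypotheses on the position and the symmetry of the support.

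\begin{Thm}
Let $D$ be any of the operators of this section, with arbitrary complex parameters, or a regularization of it obtained by clearing denominators. Then $\conv(\supp Df)=\conv(\supp f)$ for all $f\in C_c^\infty(\fa)$.
\end{Thm}

\section{Applications to Paley--Wiener theorems}\label{sec:PW}
\noindent
Let $c=k$ be regular. For $u\in\cE'(\fa)$ put $\widehat u(\zeta)=\ip{u}{E(\zeta,\cdot)}$.

\begin{Thm}\label{thm:PW}
Let $S\ne\emptyset$ be compact, convex and $W$-invariant, and let $u\in\cE'(\fa)$. Then $\supp u\subseteq S$ if and only if, for some $C$ and $N$,
\[
|\widehat u(\zeta)|\le C(1+|\zeta|)^Ne^{h_S(\re\zeta)},\qquad\zeta\in\fa_\C .
\]
\end{Thm}

\begin{proof}
Necessity follows from \eqref{eq:E}, using a cutoff at distance $(1+|\zeta|)^{-1}$ from $S$ as in \cite[Theorem 7.3.1]{Ho}. For the converse, note that $h_S$ is Lipschitz, convex and invariant. By Cauchy's estimates and \eqref{eq:dd}, the $T_v$ therefore preserve the class of entire functions with such a bound. So $\widehat{au}=a(T)\widehat u$ lies in this class for every polynomial $a$. Proposition \ref{prop:detect} gives $\ip{\l}{x}\le h_S(\l)$ for all $x\in\supp u$ and all regular $\l$.
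\end{proof}

For $\re k\ge0$, the Dunkl transform of $f$ is a nonzero constant times $\widehat{fw_k}(-i\zeta)$, where $w_k=\prod_{\a\in\Delta^+}|\a|^{2k_\a}$. Let $\mathrm{PW}_S$ be the space of entire functions which are $O\big((1+|\zeta|)^{-N}e^{h_S(\operatorname{Im}\zeta)}\big)$ for every $N$.

\begin{Cor}[de Jeu's conjecture]\label{cor:dJ}
Let $W$ be any finite Coxeter group, let $\re k\ge0$, and let $S$ be as above. Then the Dunkl transform is a bijection from $\{f\in C_c^\infty(\fa):\supp f\subseteq S\}$ onto $\mathrm{PW}_S$.
\end{Cor}

\begin{proof}
De Jeu \cite[Section 4]{dJ06} shows that the transform maps this space injectively into $\mathrm{PW}_S$, and that it is onto when $S$ is a ball about $0$. So every element of $\mathrm{PW}_S$ is the transform of some $f\in C_c^\infty(\fa)$. Theorem \ref{thm:PW}, applied to $u=fw_k$, gives $\supp f\subseteq S$.
\end{proof}

\end{document}
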